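\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\C}{{\mathcal C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\Card}{Card}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\begin{document}
\title{Floor decompositions of algebraic curves: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brugallé and Mikhalkin expressed the number of complex curves with given genus
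and $h$-transverse Newton polygon, and the corresponding Welschinger
invariants, as sums over floor diagrams. We prove both formulas by complex
analysis, without a tropical correspondence theorem or a degeneration formula.
A curve through vertically stretched points is a union of spheres joined by
thin necks, and in suitable coordinates all the conditions on it are binomial
equations. The proof covers every $h$-transverse polygon, every genus in the
complex case, and any number of conjugate pairs of points in the real case.
\end{abstract}

\maketitle

\section{Introduction}

Fix a lattice polygon $\Delta$ and an integer $g\ge0$, and put
$s=\Card(\partial\Delta\cap\ZZ^2)+g-1$. We write $N(\Delta,g)$ for the number
of irreducible curves in $(\CC^*)^2$ with Newton polygon $\Delta$ and geometric
genus $g$ which contain $s$ given generic points.

Assume next that $g=0$, that the toric surface of $\Delta$ is a Del Pezzo
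surface, and that the configuration consists of $s-2r$ real points and $r$
conjugate pairs. The \emph{mass} of a real nodal curve is the number of its
isolated real nodes. By a theorem of Welschinger \cite{Wel}, the sum of the
signs $(-1)^{\mass(C)}$ over the real curves $C$ through the configuration is
an invariant $W(\Delta,r)$.

For $h$-transverse polygons, Brugallé and Mikhalkin \cite{BM07,BM} computed
these numbers in terms of \emph{floor diagrams}. Their proof in \cite{BM}
describes the tropical curves through a stretched configuration. The passage to
algebraic curves is supplied by the correspondence theorems of Mikhalkin
\cite{Mik} and, for conjugate pairs, of Shustin \cite{Sh2}, and most of the
work lies there (see \cite{NS,Tyo} for other proofs of the complex
correspondence). Brugallé \cite{Bru} later gave a non-tropical method, for
complex and real curves, which degenerates a smooth surface to a chain of ruled
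surfaces. See \cite{Ded} for an account in the case of the plane, and
\cite{Bou} for a refinement. This method rests on Li's theory of relative
stable maps \cite{Li} and on dimension estimates in the style of Caporaso and
Harris \cite{CH}.

The aim of this paper is to prove both formulas without any of these results.
We view a curve as a branched cover of the $x$-line. The maximum principle and
an Euler characteristic count show that a curve through stretched points is
made of copies of this line joined by necks
$$uu'=\varepsilon,\qquad x=c+u+u'.$$
We then take as unknowns, instead of $c$ and $\varepsilon$, the two coordinates
$(u,u')$ of the marked point lying on the neck. The gluing of $y$ across the
neck and the incidence condition become, up to invertible factors,
$$u^w=q,\qquad u'^w=q',$$
with $q$ and $q'$ small. This gives the multiplicity $w^2$ of an edge of weight
$w$. The real solutions and their isolated nodes are visible in the same
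coordinates. The most advanced tool we use is Grauert's base change theorem,
applied once to the differentials on a family of nodal curves.

Several ideas are borrowed. Stretched configurations, floors and elevators come
from \cite{BM}, and Lemma \ref{count} is modelled on the tropical count in
\cite[Section 5.1]{BM}. Differentials on plumbed curves go back to Fay
\cite{Fay} and Masur \cite{Mas}. Traizet combines them with the implicit
function theorem to construct minimal surfaces (see \cite{Tra}), and Lang
\cite{Lan} uses differentials with integer periods to approximate tropical
curves. An equation $\varepsilon^w=q$ for the smoothing of a node is familiar
from \cite{CH,Li}.

\vspace{2ex}

Section \ref{conv} fixes notation, and section \ref{fd} states the two formulas
(Theorems \ref{NFD} and \ref{WFD}). Section \ref{plumb} introduces plumbed
curves. The formulas are proved in section \ref{proof}, and section
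\ref{further} contains two remarks.

\section{Conventions}\label{conv}

\subsection{Graphs}
Our graphs are finite and oriented. An edge $e$ is either \emph{bounded}, with
two endpoints, or \emph{unbounded}, with one, and it has a positive integer
weight $w(e)$. A \emph{flag} is a pair $f=(v,e)$ where $v$ is an endpoint of
$e$; we then call $v$ and $e$ \emph{adjacent}. We set $w_f=w_{v,e}=w(e)$ if $e$
enters $v$, and $w_f=-w(e)$ if $e$ leaves $v$. The \emph{divergence} of $v$ is
$\dv(v)=\sum_e w_{v,e}$.

\subsection{Lattice polygons}
A convex lattice polygon $\Delta$ is \emph{$h$-transverse} if the primitive
inward normal of each side has one of the forms $(1,\alpha)$, $(-1,-\alpha)$,
$(0,\pm1)$. Let $d_l$ (resp. $d_r$) be the multiset of the integers $\alpha$
given by the sides of the first (resp. second) kind, each side being counted
with its integer length. Both have cardinality $h$, the height of $\Delta$. Let
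$d_-$ and $d_+$ be the lengths, possibly zero, of the bottom and top horizontal
sides. Thus
\begin{equation}\label{eq:s}
s=2h+d_-+d_++g-1 .
\end{equation}

We regard an irreducible curve in $(\CC^*)^2$ as a compact Riemann surface $C$
with two meromorphic functions $x$ and $y$. By the Newton--Puiseux theorem, the
side of its Newton polygon with primitive inward normal $n$ has integer length
$\sum k_P$, the sum being over the points $P\in C$ such that
$(\ord_Px,\ord_Py)=k_Pn$ with $k_P>0$. If this polygon is $\Delta$, then $x$
has degree $h$, and $y$ has $d_-$ zeros and $d_+$ poles in $x^{-1}(\CC^*)$.

\subsection{Generic configurations}
As usual, the points of a generic configuration are non-singular points of the
curves being counted (these curves move in a family of dimension at most $s$),
and in the situation where $W(\Delta,r)$ is defined the curves are nodal. The
non-generic configurations lie in a proper subvariety defined over $\QQ$. So a
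configuration is generic as soon as its $2s$ coordinates are algebraically
independent over $\QQ$.

\section{Floor diagrams}\label{fd}

The definitions and theorems of this section are those of
\cite[Section 3]{BM}. From now on $\Delta$ is $h$-transverse.

\subsection{Enumeration of complex curves}

\begin{defi}
A floor diagram of genus $g$ and Newton polygon $\Delta$ is a connected graph
$\D$ without oriented cycles, with an integer $\theta(v)$ at each vertex, such
that
\begin{itemize}
\item $b_1(\D)=g$;
\item the unbounded edges have weight $1$, and $d_-$ of them enter a vertex
while the other $d_+$ leave one;
\item the numbers $\theta(v)$ form the multiset $d_l$, and the numbers
$\theta(v)+\dv(v)$ form $d_r$.
\end{itemize}
A marking is a bijection $m$ from $\{1,\dots,s\}$ to the set of vertices and
edges of $\D$ such that labels increase along oriented paths.
\end{defi}

Marked floor diagrams are taken up to isomorphisms preserving the orientation,
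$w$, $\theta$ and $m$. There are finitely many of them. Put
$\mu^\CC(\D)=\prod_e w(e)^2$.

\begin{thm}[Brugallé, Mikhalkin \cite{BM}]\label{NFD}
For every $h$-transverse polygon $\Delta$ and every $g\ge0$,
$$N(\Delta,g)=\sum_{(\D,m)}\mu^\CC(\D),$$
where $(\D,m)$ runs over the marked floor diagrams of genus $g$ and Newton
polygon $\Delta$.
\end{thm}

\subsection{Enumeration of real curves}
Let $g=0$ and $0\le 2r\le s$. The \emph{$r$-pairs} are the sets
$\{s-2k+1,s-2k+2\}$ with $1\le k\le r$. If $m$ sends an $r$-pair to a vertex
$v$ and an adjacent edge $e$, we say that $e$ is \emph{free} and that $v$ is
its \emph{partner}. The vertices and edges labelled by the other $r$-pairs are
\emph{imaginary}. Let $\rho$ be the permutation of $\{1,\dots,s\}$ which
transposes each of these other pairs and fixes the remaining labels.

\begin{defi}
The diagram $(\D,m)$ is $r$-real if it is isomorphic to $(\D,m\circ\rho)$. If
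it is $r$-real and all its edges of even weight are imaginary, put
$$\mu^\RR_r(\D,m)=(-1)^{o_r}\prod_{e\text{ free or imaginary}}w(e),$$
where $2o_r$ is the number of imaginary vertices of odd divergence. In all
other cases put $\mu^\RR_r(\D,m)=0$.
\end{defi}

\begin{thm}[Brugallé, Mikhalkin \cite{BM}]\label{WFD}
Suppose that Welschinger invariants are defined for the toric surface of the
$h$-transverse polygon $\Delta$, with its tautological real structure. For
$0\le 2r\le s$,
$$W(\Delta,r)=\sum_{(\D,m)}\mu^\RR_r(\D,m),$$
where $(\D,m)$ runs over the marked floor diagrams of genus $0$ and Newton
polygon $\Delta$.
\end{thm}

Both theorems will be deduced from Proposition \ref{bij}.

\begin{exa}
Rational plane cubics have nine marked floor diagrams, listed in
\cite[Table 1]{BM}. One has an edge of weight 2, and all other weights are 1.
Hence $N=4+8=12$, and $W=8$ when $r=0$.
\end{exa}

\section{Plumbed curves}\label{plumb}

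Let $\D$ be a floor diagram. Choose distinct points $\sigma_e\in\CC^*$, one for
each edge, and small disjoint discs $D_e\subset\CC^*$ centred at them; the
radii will play no role. To each vertex we attach the rational function
$$R_v(x)=x^{\theta(v)}\prod_{e\text{ adjacent to }v}(x-\sigma_e)^{w_{v,e}} .$$
Let $z$ consist of a number $c_e$ for each edge and a number $\varepsilon_e$
for each bounded edge. It varies near the point $z_0$ where $c_e=\sigma_e$ and
$\varepsilon_e=0$.

Take a copy $S_v$ of the $x$-line $\CC P^1$ for each vertex. For each bounded
edge $e$, with endpoints $v$ and $v'$, replace the copies of $D_e$ in $S_v$ and
$S_{v'}$ by the \emph{neck}
\begin{equation}\label{eq:neck}
N_e=\{(u,u')\ |\ uu'=\varepsilon_e,\ c_e+u+u'\in D_e\},\qquad x=c_e+u+u'.
\end{equation}
This is the double cover of $D_e$ branched at $c_e\pm2\sqrt{\varepsilon_e}$.
Near $\partial D_e$, the sheet where $u'$ is small is glued to $S_v$ and the
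other one to $S_{v'}$, by means of $x$. We put $u_{v,e}=u$ and $u_{v',e}=u'$,
and still write $S_v$ for what is left of the sphere. If $e$ is unbounded with
endpoint $v$, then $N_e$ is just the disc $D_e\subset S_v$, and
$u_{v,e}=x-c_e$.

We obtain a proper flat family of connected nodal curves $C_z$ of arithmetic
genus $g$, with $C_z$ smooth when no $\varepsilon_e$ vanishes. The \emph{ends}
of $C_z$ are the points $0,\infty\in S_v$, and the points $c_e\in N_e$ for $e$
unbounded. Let $C_{z,v}$ be the union of $S_v$ and the adjacent necks, minus
the ends and the loci $u_{v,e}=0$. It is a connected planar surface.

\begin{defi}
A meromorphic function on a smooth $C_z$ has type $\D$ if all its zeros and
poles are ends, its order at $0\in S_v$ is $\theta(v)$ for each vertex, and its
winding number along $\partial D_e\subset S_v$ is $w_{v,e}$ for each flag.
\end{defi}

By the argument principle, such a function has order $-\theta(v)-\dv(v)$ at
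$\infty\in S_v$.

\begin{lemma}\label{Y}
Fix numbers $\beta_v\in\CC^*$ and points $a_v\in\CC^*$ outside the discs. For
$z$ near $z_0$ there are functions $Y_v:C_{z,v}\to\CC^*$, jointly holomorphic
in the point and in $z$, such that:
\begin{enumerate}
\item[(a)] $Y_v(a_v)=\beta_v$, and $Y_v$ is proportional to $R_v$ when $z=z_0$;
\item[(b)] for each flag $f=(v,e)$ one has $Y_v=u_f^{w_f}U_f$, where $U_f$ is
holomorphic and non-zero on the total space of the family near the point
$x=\sigma_e$ of $N_e\subset C_{z_0}$;
\item[(c)] if $C_z$ is smooth, then $Y_v/Y_{v'}$ is constant on each neck
joining $S_v$ to $S_{v'}$, and a function on $C_z$ has type $\D$ if and only if
it is a non-zero constant multiple of $Y_v$ on each $C_{z,v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega_z$ be the space of sections of the dualizing sheaf of $C_z$ with at
most simple poles at the ends. By Riemann--Roch its dimension is $s$ for all
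$z$. Grauert's theorem \cite[Theorem I.8.5]{BHPV} says that, for a line bundle
on a proper flat family over a manifold, the spaces of sections on the fibres
form a holomorphic vector bundle, namely the direct image, when their dimension
is constant. So the $\Omega_z$ form such a bundle. Map it to $\CC^s$ by taking
the residue at each $0\in S_v$ and the period around each $N_e$. At $z_0$ this
is an isomorphism, by partial fractions on each sphere. Hence for $z$ near
$z_0$ there is a unique $\eta_z\in\Omega_z$ with residues $\theta(v)$ and with
periods $2\pi i\,w_{v,e}$ along $\partial D_e\subset S_v$, and it is
holomorphic in $z$.

The periods of $\eta_z$ on the planar surface $C_{z,v}$ lie in $2\pi i\ZZ$, so
we may put $Y_v=\beta_v\exp\int_{a_v}\eta_z$. Uniqueness of $\eta_z$, applied
to logarithmic differentials, gives (a) and (c).

Part (b) is clear if $e$ is unbounded. If $e$ is bounded, then $u=u_f$, $u'$
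and the parameters other than $\varepsilon_e$ are coordinates on the total
space, and $\eta=\sum_{j,k\ge0}\varphi_{jk}u^ju'^k\,du/u$ near the node. The
period condition reads $\sum_j\varphi_{jj}\varepsilon_e^j=w_f$. Thus, along the
fibres,
$$\eta=w_f\frac{du}{u}+d\psi,\qquad
\psi=\sum_{j\ne k}\frac{\varphi_{jk}}{j-k}\,u^ju'^k .$$
So $Y_vu^{-w_f}e^{-\psi}$ depends only on $z$. Evaluating it at a fixed small
value $u\neq0$ shows that it is holomorphic and non-zero.
\end{proof}

\section{Proof of Theorems \ref{NFD} and \ref{WFD}}\label{proof}

We treat the two theorems together, with $r=0$ if $g>0$. For Theorem \ref{NFD}
alone one may take $r=0$, and skip everything about free edges and double
floors.

The \emph{level} of a label $i$ is $\ell_i=i$, except that both elements of an
$r$-pair $\{i,i+1\}$ have level $i$. Choose $2s$ numbers $a_i,\beta_i$,
algebraically independent over $\QQ$, so that $(a_i,\beta_i)$ is real for
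$i\le s-2r$ and is conjugate to $(a_{i+1},\beta_{i+1})$ for each $r$-pair
$\{i,i+1\}$. Let $\KK=\QQ(a_1,\dots,a_s)$. For every integer $t\ge1$ the points
$$p_i=(a_i,\ \beta_it^{\ell_i})$$
form a generic real configuration. Let $\C_t$ be the set of irreducible curves
of genus $g$ and Newton polygon $\Delta$ through it. On $C\in\C_t$, the
\emph{marked point} $P_i$ is the unique point over $p_i$.

\subsection{Floors of an algebraic curve}

Consider a sequence of curves $C\in\C_t$ with $t\to\infty$. We pass to
subsequences freely, and write $A\asymp B$ if $A/B$ and $B/A$ are bounded
independently of $t$.

Write the equation of $C$ as $F=\sum_{j=0}^h\lambda_jF_j(x)y^j$, where
$\lambda_j\ge0$ and each $F_j$ converges to a non-zero Laurent polynomial. The
$2h+2g-2$ branch points of $x$ converge too. Let $\Sigma\subset\CC P^1$ be the
finite set consisting of their limits, the zeros of the $\lim F_j$, the $a_i$,
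$0$ and $\infty$. Choose small disjoint discs centred at the points of
$\Sigma$, and cut $C$ along the preimages of their boundaries.

The components lying over the complement of the discs are the \emph{floors}.
They are unramified covers of this complement, with degrees adding up to $h$.
The other components are the \emph{pieces}, and the \emph{centre} of a piece is
that of the disc below it. For a piece $T$, let $k_T$ be the number of its
boundary circles, and $q_T$ the number of zeros and poles of $y$ in
$T\cap x^{-1}(\CC^*)$, all counted with positive multiplicity. We call $T$ a
\emph{cap} if $k_T=1$ and $q_T=0$, and an \emph{elevator} otherwise. A floor
\emph{carries} the marked points which lie in the caps attached to it. We may
assume that all these combinatorial data are independent of $t$.

\begin{lemma}\label{flat}
On each floor $v$ one has $|y|\asymp H_v$ for some numbers $H_v=H_v(t)$, and
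$H_v\asymp t^{\ell_i}$ if $v$ carries $P_i$. If $v$ has degree one, then
$y/H_v$ converges, on $v$ and on its caps with centre in $\CC^*$, to a rational
function of $x$ whose zeros and poles in $\CC^*$ are centres of elevators
adjacent to $v$.
\end{lemma}

\begin{proof}
At any point of $v$, the moduli of the two largest terms of $F$ are within a
factor $h$ of each other, and $|F_j|\asymp1$. So $\log|y|$ is within a bounded
distance of one of the numbers $\frac1{k-j}\log(\lambda_j/\lambda_k)$, where
$j<k$ and $\lambda_j\lambda_k\neq0$. Since $v$ is connected, $\log|y|$ has
bounded oscillation on it. This defines $H_v$. The estimate persists if we
shrink the discs, which only adds collars to $v$. By the maximum principle for
$y$ and $1/y$, it extends to the caps with centre in $\CC^*$.

If $v$ has degree one, Montel's theorem gives a limit of $y/H_v$ which is
holomorphic and nowhere zero on $\CC P^1\setminus\Sigma$ and at the centres of
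these caps. Dividing $F(x,H_vy)$ by its largest coefficient and passing to the
limit, we see that this function is algebraic. So it has no essential
singularity, and is rational.
\end{proof}

In particular a floor carries at most two marked points, and if it carries two
then their labels form an $r$-pair. A floor of degree one carrying two points
is called \emph{double}. An elevator contains at most one marked point, since
the $a_i$ are distinct.

\begin{lemma}\label{count}
Each floor has degree one and carries a marked point. Each cap is a disc of
degree one. Each elevator is either a disc of degree one with $q_T=1$, or an
annulus of degree two with $q_T=0$. The unmarked elevators can be matched
bijectively with adjacent double floors, in a unique way, and their centres are
complex numbers algebraically independent over $\KK$.
\end{lemma}

\begin{proof}
Suppose there are $V$ floors, $V_2$ of them double, and $E$ elevators, $E_0$ of
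them unmarked. Let $\Gamma$ be the connected graph whose vertices are the
floors and pieces and whose edges are the cutting circles. Then $g$ is the sum
of $b_1(\Gamma)$ and of the genera of the floors and pieces. By \eqref{eq:s},
\begin{equation}\label{eq:euler}
E\le\sum_T(k_T-1+q_T)=V-1+b_1(\Gamma)+d_-+d_+\le s-2h+V .
\end{equation}

If a double floor carries $P_i$ and $P_{i+1}$, then by Lemma \ref{flat} the
ratio $\beta_{i+1}/\beta_i$ lies in the field generated over $\KK$ by the
finite centres of the adjacent elevators. These ratios are algebraically
independent over $\KK$, and the centres of marked elevators lie in $\KK$. Hence
any $n$ double floors are together adjacent to at least $n$ unmarked elevators
with centres algebraically independent over $\KK$. In particular $V_2\le E_0$.

A floor which is not double carries at most as many points as its degree.
Counting marked points, we find
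$$s\le(h+V_2)+(E-E_0)\le h+E\le s-h+V\le s .$$
So equality holds throughout, here and in \eqref{eq:euler}. Thus $V=h$, every
floor carries a point, all pieces have genus 0, and $k_T-1+q_T=1$ for each
elevator. As floors have degree one, a piece has degree $k_T$. This gives the
description of caps and elevators. Finally $E_0=V_2$, so the centres of the
unmarked elevators are algebraically independent over $\KK$, and Hall's
marriage theorem provides the matching. Two distinct matchings would produce a
cycle in $\Gamma$, whereas $V_2>0$ implies $g=0$.
\end{proof}

\subsection{From algebraic curves to floor diagrams}

Given a marking, we index $a_i$, $\beta_i$, $\ell_i$, $p_i$ and $P_i$ by the
vertex or edge $m(i)$.

\begin{defi}
A position of $(\D,m)$ is a family of distinct numbers $\sigma_e\in\CC^*$ such
that $\sigma_e=a_e$ if $e$ is not free, while for a free edge $e$ with partner
$v$ one has $\sigma_e\notin\KK$ and
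\begin{equation}\label{eq:pos}
R_v(a_e)/R_v(a_v)=\beta_e/\beta_v .
\end{equation}
\end{defi}

\begin{prop}\label{limit}
Given a sequence of curves $C\in\C_t$ with $t\to\infty$, there are a marked
floor diagram $(\D,m)$ and a position $\sigma$ such that, along a subsequence,
$(C,x)$ is a plumbed curve $C_z$ with $z\to z_0$, the function $y$ has type
$\D$, and
\begin{equation}\label{eq:where}
P_v\in S_v,\qquad P_e\in N_e\ \text{ if $e$ is not free},\qquad
P_e\in S_v\ \text{ if $e$ is free with partner $v$}.
\end{equation}
\end{prop}

\begin{proof}
The vertices of $\D$ are the floors, its edges are the elevators, and
$\sigma_e$ is the centre of $e$. By Lemma \ref{count} these centres are
distinct and lie in $\CC^*$.

An annular elevator joins two distinct floors $v$ and $v'$, and is a double
cover of a disc with two branch points. Writing them as
$c_e\pm2\sqrt{\varepsilon_e}$ identifies it with the neck \eqref{eq:neck}, with
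$c_e\to\sigma_e$ and $\varepsilon_e\to0$. There is an integer $w$, eventually
constant by Lemma \ref{flat}, such that $yu^w$ has a holomorphic logarithm on
the neck. Exchanging $v$ and $v'$ if necessary, assume $w\ge0$. The mean of
$\log|yu^w|$ is the same on the circles $|u|=\delta$ and $|u'|=\delta$, for a
fixed small $\delta$. Hence $H_v\asymp H_{v'}|\varepsilon_e|^w$, and the maximum
principle gives
\begin{equation}\label{eq:est}
|y|\asymp H_v|u|^{-w}\asymp H_{v'}|u'|^w\quad\text{on }N_e .
\end{equation}
The floors $v,v'$ and the elevator $e$ account for at least three marked
points, because either $e$ is marked or it is matched with a double floor. If
$w=0$ these three points have the same level, which is impossible. So $w\ge1$
and $H_v/H_{v'}\to0$. We orient $e$ from $v$ to $v'$ and give it weight $w$. If
$e$ contains $P_i$, then at this point $u+u'=a_i-c_e$ and $uu'$ tend to 0, hence
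so do $u$ and $u'$. By \eqref{eq:est}, $\ell_i$ lies strictly between the levels
of the points carried by $v$ and by $v'$.

An elevator which is a disc contains one simple zero (resp. pole) of $y$, at
$x=c_e\to\sigma_e$. We make it an unbounded edge of weight 1 entering (resp.
leaving) its floor $v$. On this disc $|y|\asymp H_v|x-c_e|^{\pm1}$ by the
maximum principle, so a marked point in it has smaller (resp. greater) level
than those carried by $v$.

Thus $C=C_z$. Let $\theta(v)$ be the order of $y$ at $0\in S_v$. The graph $\D$
is connected of genus $g$, and has no oriented cycle since levels increase
along edges. As $x$ is unramified over $0$ and $\infty$, the Newton--Puiseux
theorem shows that the $\theta(v)$ form $d_l$ and the $\theta(v)+\dv(v)$ form
$d_r$. So $\D$ is a floor diagram and $y$ has type $\D$.

Label each marked elevator and each non-double floor by its marked point. Give
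the two labels of a double floor to this floor and to the elevator matched with
it, in the order imposed by the orientation. The inequalities between levels
show that this is a marking, and that its free edges are exactly the unmarked
elevators. So \eqref{eq:where} holds. Finally, winding numbers pass to the
limit, so $\lim y/H_v$ is proportional to $R_v$. This gives \eqref{eq:pos}.
\end{proof}

\subsection{From floor diagrams to algebraic curves}

\begin{lemma}\label{pos}
A marked floor diagram has $\prod_{e\text{ free}}w(e)$ positions. At each of
them the system \eqref{eq:pos} has invertible Jacobian with respect to the
$\sigma_e$ with $e$ free. If the diagram is $r$-real, these $\sigma_e$ are real.
\end{lemma}

\begin{proof}
If there are free edges then $\D$ is a tree. We can therefore order them so
that each comes after all the other free edges adjacent to its partner. The
system is then triangular: with $Q=R_v/(x-\sigma_e)^{w_{v,e}}$, it reads
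$$\left(\frac{a_e-\sigma_e}{a_v-\sigma_e}\right)^{w_{v,e}}
=\frac{\beta_e\,Q(a_v)}{\beta_v\,Q(a_e)} .$$
By induction, the earlier unknowns lie outside $\KK$, and generate over $\KK$ a
field $\KK'$ whose elements are algebraic over $\KK$ and the earlier ratios of
$\beta$'s. So the right-hand side is transcendental over $\KK'$, and in
particular differs from 0 and 1. The equation thus has $w(e)$ simple roots, all
transcendental over $\KK'$.

If the diagram is $r$-real, the imaginary edges at $v$ come in pairs with
conjugate centres and the same $w_{v,e}$, so $Q$ is real by induction. As
$(a_e,\beta_e)$ is conjugate to $(a_v,\beta_v)$, the right-hand side has
modulus 1. Hence $|\bar a_v-\sigma_e|=|a_v-\sigma_e|$, and $\sigma_e$ is real.
\end{proof}

Fix $(\D,m)$ and a position $\sigma$. We now find all curves as in Proposition
\ref{limit}. For each flag $f$ of a non-free edge $e$, take $\xi_f=u_f(P_e)$ as
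an unknown. The condition $x(P_e)=a_e$ says that
$$c_e=a_e-\xi_f-\xi_{f'},\qquad \varepsilon_e=\xi_f\xi_{f'}$$
if $e$ has two flags $f,f'$, and that $c_e=a_e-\xi_f$ if it has one. For a free
edge we keep the unknown $c_e$ and, if $e$ is bounded, the unknown
$\xi_e=\varepsilon_e$. Denote all the $\xi_f$ and $\xi_e$ by $\xi_j$, and let
$n_j$ be the weight of the edge to which $\xi_j$ belongs. Then $z\to z_0$ if and
only if the unknowns tend to the point $O$ where $\xi_j=0$ and $c_e=\sigma_e$.

By Lemma \ref{Y}, a function $y$ of type $\D$ taking the right values at the
points $P_v$ must equal $t^{\ell_v}Y_v$ on $C_{z,v}$. It remains to express that
these functions agree on the necks, and that $y(P_e)=\beta_et^{\ell_e}$. By
Lemma \ref{Y}(c), agreement on a neck can be tested at one point. If $e$ is not
free we test it at $P_e$, and the two requirements together become
\begin{equation}\label{eq:1}
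\xi_f^{w_f}\,U_f(P_e)=\beta_e\,t^{\ell_e-\ell_v}
\qquad\text{for each flag }f=(v,e).
\end{equation}
If $e$ is free and goes from $v$ to $v'$, with flags $f$ and $f'$, we test it at
a fixed small value $u\neq0$ and get
\begin{equation}\label{eq:2}
\xi_e^{w(e)}\,U_{f'}/U_f=t^{\ell_v-\ell_{v'}} .
\end{equation}
Lastly, each free edge $e$ with partner $v$ imposes
\begin{equation}\label{eq:3}
Y_v(a_e)=\beta_e .
\end{equation}

Labels increase along oriented paths, and a non-free edge never has the level
of an adjacent vertex. So, after inverting both sides when $w_f<0$, equations
\eqref{eq:1} and \eqref{eq:2} take the form
\begin{equation}\label{eq:bin}
\xi_j^{n_j}G_j=\gamma_j\,t^{-\nu_j},\qquad \nu_j>0,\quad\gamma_j\in\CC^*,
\end{equation}
where $G_j$ is holomorphic near $O$, independent of $t$, and $G_j(O)=1$. Put
$\zeta_j=\xi_jG_j^{1/n_j}$, with the root equal to 1 at $O$. The functions
$\zeta_j$ and $Y_v(a_e)-\beta_e$ vanish at $O$. Their Jacobian matrix there is
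block triangular, and invertible by Lemmas \ref{Y}(a) and \ref{pos}. So they
are local coordinates, in which the system is
$$\zeta_j^{n_j}=\gamma_jt^{-\nu_j},\qquad Y_v(a_e)-\beta_e=0 .$$
Call \emph{phase} a family $\kappa=(\kappa_j)$ with $\kappa_j^{n_j}=\gamma_j$.
For large $t$, a fixed small neighbourhood of $O$ contains exactly one solution
for each phase and no others. This solution tends to $O$ and satisfies
\begin{equation}\label{eq:asy}
\xi_j\sim\kappa_j\,t^{-\nu_j/n_j}.
\end{equation}
It defines a smooth curve $C_z$ with functions $x$ and $y$, which we denote by
$\Psi_t(\D,m,\sigma,\kappa)$.

\begin{prop}\label{bij}
For large $t$, the map $\Psi_t$ is a bijection from the finite set of marked
floor diagrams equipped with a position and a phase onto $\C_t$.
\end{prop}

\begin{proof}
The functions $R_v$ have pairwise distinct divisors. So for large $t$ the
restrictions of $y$ to the $S_v$ are distinct functions of $x$, and $(x,y)$ maps
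$C_z$ birationally onto its image. This image has genus $g$, contains the
points $p_i$, and has Newton polygon $\Delta$ because $y$ has type $\D$. Thus
$\Psi_t$ takes values in $\C_t$.

If $\Psi_t$ missed a curve for infinitely many $t$, Proposition \ref{limit}
would show that a subsequence of the missed curves comes from solutions of
\eqref{eq:1}--\eqref{eq:3} tending to $O$. But all such solutions have been
listed.

For injectivity, it is enough to recover $(\D,m,\sigma,\kappa)$ from the curves
$\Psi_t(\D,m,\sigma,\kappa)$ for any infinite set of values of $t$. The
$\sigma_e$ are the limits of the branch points of $x$ and of the abscissas in
$\CC^*$ of the zeros and poles of $y$. Cutting along circles around them
recovers the spheres and necks, and the orders and winding numbers of $y$ then
give $\D$. The marked points determine $m$ through \eqref{eq:where}, since the
matching of free edges with partners is unique. Finally the branch points and
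the $P_e$ determine the $\xi_j$, hence $\kappa$ by \eqref{eq:asy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NFD}]
Take $r=0$. A marked floor diagram then has one position. Each bounded edge has
two flags and unbounded edges have weight 1, so there are $\prod_ew(e)^2$
phases.
\end{proof}

\subsection{Real curves}

Let $g=0$. Complex conjugation exchanges the two points of each $r$-pair. Since
the points labelling a free edge and its partner lie on the same sphere, the
conjugate of $\Psi_t(\D,m,\sigma,\kappa)$ satisfies \eqref{eq:where} for the
marking $m\circ\rho$, with conjugate values of the unknowns. It is therefore
$\Psi_t(\D,m\circ\rho,\bar\sigma,\bar\kappa)$.

By Proposition \ref{bij}, only $r$-real diagrams give real curves. Such a
diagram has an involution, written with a bar, which exchanges the imaginary
elements in pairs and fixes the others. It fixes the endpoints of any fixed
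edge, so all edges adjacent to an imaginary vertex are imaginary. By Lemma
\ref{pos}, every position satisfies $\sigma_{\bar e}=\overline{\sigma_e}$.
Conjugation thus acts on the phases of each position, by
$(\kappa_j)\mapsto(\overline{\kappa_{\bar\jmath}})$. In particular
$\gamma_{\bar\jmath}=\overline{\gamma_j}$, and the curve is real exactly when
\begin{equation}\label{eq:real}
\kappa_{\bar\jmath}=\overline{\kappa_j}\quad\text{for all }j .
\end{equation}

\begin{lemma}\label{sign}
For large $t$, a real curve $C=\Psi_t(\D,m,\sigma,\kappa)$ satisfies
$$\mass(C)\equiv o_r+\sum_e\,(w(e)-1)\pmod 2,$$
where $e$ runs over the bounded edges with $\bar e=e$ and $\varepsilon_e>0$.
\end{lemma}

\begin{proof}
The real structure of $C$ sends $S_v$ to $S_{\bar v}$ and $N_e$ to
$N_{\bar e}$, conjugating $x$, $u$ and $u'$. Isolated nodes correspond to pairs
of distinct conjugate points of $C$ with real image, and at such points
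$x\in\RR P^1$. The discs $D_e$ of imaginary edges avoid $\RR$. So these points
lie either on an imaginary sphere or on the neck of a fixed bounded edge.

Let $v$ be imaginary. Then $S_v$ contains the whole circle $\RR P^1$, and
$\phi=yx^{-\theta(v)}$ satisfies $\phi(x)\sim\lambda x^{\dv(v)}$ at infinity for
some $\lambda$. After division by $t^{\ell_v}$, both $\phi(0)$ and $\lambda$
tend to elements of $\beta_v\KK^*$. These are not real, since
$\overline{\beta_v}/\beta_v\notin\KK$. So the ends $0$ and $\infty$ have
non-real images in the toric surface, and the isolated nodes given by
$S_v\cup S_{\bar v}$ correspond to the zeros of $\operatorname{Im}\phi$ on
$\RR$. These zeros are simple because the branches of a node are transverse.
Comparing signs at $\pm\infty$, we see that their number has the parity of
$\dv(v)$. Summing over the pairs $\{v,\bar v\}$ gives $o_r$ modulo 2.

Let $e=\bar e$ be bounded, of weight $w$. For non-real $u$, the number
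$u+\varepsilon_e/u$ is real if and only if $|u|^2=\varepsilon_e$, which
requires $\varepsilon_e>0$. On the circle $u=\sqrt{\varepsilon_e}\exp(i\tau)$,
Lemma \ref{Y}(b) gives $\frac{d}{d\tau}\arg y=-w+o(1)$. So $y$ is real at
exactly $2w$ points of this circle. Two of them are the real points
$u=\pm\sqrt{\varepsilon_e}$, and the others form $w-1$ conjugate pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{WFD}]
Fix an $r$-real diagram and a position. By \eqref{eq:asy}, for a fixed bounded
edge $e$ of a real curve, $\varepsilon_e$ has the sign of the product of the
$\kappa_j$ belonging to $e$. By Lemma \ref{sign}, the sum of $(-1)^{\mass(C)}$
over the phases satisfying \eqref{eq:real} is therefore $(-1)^{o_r}$ times one
factor for each orbit of edges.
\begin{itemize}
\item For an imaginary pair $\{e,\bar e\}$, the $\kappa_j$ belonging to $e$ can
be chosen at will and determine those of $\bar e$. The factor is
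$w(e)^2=w(e)w(\bar e)$.
\item For a fixed edge of odd weight, each $\gamma_j$ has one real $n_j$-th
root, and $w(e)-1$ is even. The factor is 1.
\item For a fixed edge of even weight, replacing one $\kappa_j$ by $-\kappa_j$
reverses the sign of $\varepsilon_e$, hence that of the curve. The factor is 0.
\end{itemize}
Multiplying by the number $\prod_{e\text{ free}}w(e)$ of positions gives
$\mu^\RR_r(\D,m)$.
\end{proof}

\section{Further remarks}\label{further}

To first order a neck of weight $w$ is the curve $x=u+\varepsilon/u$,
$y=u^{-w}$. On it, $y^{-1}+\varepsilon^wy=u^w+(\varepsilon/u)^w$ is a rescaled
Chebyshev polynomial in $x$. These curves are the deformation patterns which
Shustin \cite{Sh1} attaches to the edges of a tropical curve, and the
cancellation for even weights above is the counterpart of the one in
\cite{Mik,Sh1}.

Brugallé comments in \cite[Section 1.1]{Bru} on the many cancellations needed
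to reduce the real count to combinatorics when there are conjugate pairs. In
the toric case, Lemma \ref{sign} locates them. The phases of imaginary edges
and the positions of free edges do not affect the sign once the signs of the
real $\varepsilon_e$ are known, and the only curves with the same diagram that
cancel are those having a real neck of even weight.

\small
\begin{thebibliography}{BHPV04}

\bibitem[BHPV04]{BHPV} W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven.
\emph{Compact complex surfaces}. Second edition, Springer, 2004.

\bibitem[Bou21]{Bou} P.~Bousseau. Refined floor diagrams from higher genera and
lambda classes. \emph{Selecta Math.}, 27, 2021. arXiv:1904.10311.

\bibitem[Bru15]{Bru} E.~Brugallé. Floor diagrams relative to a conic, and GW-W
invariants of Del Pezzo surfaces. \emph{Adv. Math.}, 279, 2015.
arXiv:1404.5429.

\bibitem[BM07]{BM07} E.~Brugallé and G.~Mikhalkin. Enumeration of curves via
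floor diagrams. \emph{C. R. Math. Acad. Sci. Paris}, 345, 2007.

\bibitem[BM09]{BM} E.~Brugallé and G.~Mikhalkin. Floor decompositions of
tropical curves: the planar case. In \emph{Proceedings of the Gökova
Geometry-Topology Conference 2008}, pages 64--90. arXiv:0812.3354.

\bibitem[CH98]{CH} L.~Caporaso and J.~Harris. Counting plane curves of any
genus. \emph{Invent. Math.}, 131, 1998.

\bibitem[Ded25]{Ded} T.~Dedieu. Two lectures on the enumeration of curves by
means of floor diagrams. arXiv:2511.21123.

\bibitem[Fay73]{Fay} J.~Fay. \emph{Theta functions on Riemann surfaces}.
Lecture Notes in Mathematics 352, Springer, 1973.

\bibitem[Lan15]{Lan} L.~Lang. Harmonic tropical morphisms and approximation.
arXiv:1501.07121.

\bibitem[Li02]{Li} J.~Li. A degeneration formula of GW-invariants.
\emph{J. Differential Geom.}, 60, 2002.

\bibitem[Mas76]{Mas} H.~Masur. The extension of the Weil--Petersson metric to
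the boundary of Teichmüller space. \emph{Duke Math. J.}, 43, 1976.

\bibitem[Mik05]{Mik} G.~Mikhalkin. Enumerative tropical algebraic geometry in
$\RR^2$. \emph{J. Amer. Math. Soc.}, 18, 2005.

\bibitem[NS06]{NS} T.~Nishinou and B.~Siebert. Toric degenerations of toric
varieties and tropical curves. \emph{Duke Math. J.}, 135, 2006.

\bibitem[Shu06a]{Sh1} E.~Shustin. A tropical approach to enumerative geometry.
\emph{St. Petersburg Math. J.}, 17, 2006.

\bibitem[Shu06b]{Sh2} E.~Shustin. A tropical calculation of the Welschinger
invariants of real toric Del Pezzo surfaces. \emph{J. Algebraic Geom.}, 15,
2006.

\bibitem[Tra10]{Tra} M.~Traizet. Opening infinitely many nodes.
arXiv:1010.4487.

\bibitem[Tyo12]{Tyo} I.~Tyomkin. Tropical geometry and correspondence theorems
via toric stacks. \emph{Math. Ann.}, 353, 2012.

\bibitem[Wel05]{Wel} J.-Y.~Welschinger. Invariants of real symplectic
4-manifolds and lower bounds in real enumerative geometry.
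\emph{Invent. Math.}, 162, 2005.

\end{thebibliography}

\end{document}
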